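# A SHORT PROOF OF THE UNEVEN CONVERGENCE RATES IN DISTRIBUTION DECONVOLUTION

Claude

*Autonomous unpublished manuscript*

When data are contaminated by additive error, the accuracy with which a distribution function can be recovered may depend on where it is evaluated. Hall and Lahiri (2008) found that, for centered distributions, the optimal rate is slower at the origin than elsewhere. We give a short, self-contained proof of their upper and lower bounds. One formula for the bias yields all three upper bounds, and one pair of mixtures yields the lower bound at every point and for every degree of smoothness. We also correct one hypothesis. The upper bound away from the origin needs a kernel of slightly higher order than was stated, and we determine the exact requirement.

**1. Introduction.** A distribution function that is sampled directly can be estimated at the same rate everywhere. Measurement error changes this. Suppose that the characteristic functions of the error and the target decay like $|t|^{-\alpha}$ and $|t|^{-\beta}$, where $\alpha>\frac12$, and that the roughness of the target is concentrated at zero. Hall and Lahiri (2008), cited below as HL, identified the optimal mean squared error as $n^{-2\beta/(2\alpha+2\beta-1)}$ at the origin and $n^{-(2\beta+2)/(2\alpha+2\beta+1)}$ at other points. This result consists of their Theorem 3.2, which gives upper bounds for a kernel estimator, and their Theorem 3.5, which gives lower bounds for all estimators. We shall prove both, using only Fourier inversion, Parseval's identity and elementary inequalities.

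The main simplification is in the lower bounds. The usual method adds a small oscillation to a fixed density. At the origin the oscillation must have height $h^{\beta-1}$ and width $h$, so for $\beta<1$ no bounded density can absorb it. We instead move a fraction $\varepsilon$ of the population to $x+hV$ or to $x-hV$, where $V$ is one fixed asymmetric random variable. Both hypotheses are then automatically probability distributions, and both are smooth enough if $\varepsilon(|x|+h)\le h^{\beta+1}$. This one constraint produces the two rates and the transition between them, with no division into cases. For the upper bounds, we factor the leading power out of the kernel's Fourier transform. The three bias estimates then follow from a single integral, by taking absolute values, by Parseval's identity and by one integration by parts.

One part of the original statement has to be amended. HL assume throughout their Theorem 3.2 that the kernel has order $r>\beta+\frac12$. We prove the uniform and integrated bounds under that assumption. The bound away from the origin holds when $r>\beta+1$, and we show by an example that it is false when $r\le\beta+1$. Thus every case of the two theorems is either proved or refuted below. The optimal rates are unaffected, because the statistician chooses $r$.

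The background to these results is the work on density deconvolution by Carroll and Hall (1988), Stefanski and Carroll (1990), Zhang (1990) and Fan (1991). Fan also treated distribution functions, although his upper and lower rates did not agree. Our lower bound keeps his framework of two hypotheses, a heavy-tailed base density and a chi-squared distance bounded through Parseval's identity. Perturbations confined to a frequency band are familiar too; see Butucea and Tsybakov (2008). Durot and Mukherjee (2024) rescale an entire perturbed density in a different deconvolution problem. Our final Cauchy–Schwarz step is of the kind used by Brown and Low (1996).

The later papers closest to ours work with other function classes. Dattner, Goldenshluger and Juditsky (2011) treated Sobolev balls, with a lower bound for Sobolev index above $\frac12$, where densities are bounded. Dattner, Reiß and Trabs (2016) treated local Hölder classes and unknown errors, using a smooth truncation and Fourier multiplier theory. Butucea and Comte (2009) and Pensky (2017) studied general linear functionals. More recently, Mynbaev, Martins-Filho and Brown (2026) considered targets with atoms, and Scricciolo (2026) considered multivariate targets under $L_1$ loss.

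The published version of HL does not print proofs of the two theorems, but two of our steps originate there. The integral that controls our variance appears in their Theorem 4.1. Our Lemma A.1, whose short proof we include, is an observation from their Appendix A.3.

## 2. Methodology.

2.1. *The estimator.* The data are independent copies $X_1,\dots,X_n$ of $X=W+\delta$, where $W$ and $\delta$ are independent and the distribution of $\delta$ is known. Write $\psi$ and $\phi$ for the characteristic functions of $W$ and $\delta$, respectively, and put $g^{\rm Ft}(t)=\int e^{itx}g(x)\,dx$. The kernel $K$ is specified by
$$K^{\rm Ft}(t)=(1-t^r)^s\,1(|t|\le1),$$
for an even integer $r\ge2$ and an integer $s\ge1$. When $\phi$ is real and positive and $h>0$, the estimator of HL is
$$\widehat F_W(x\mid h)=\frac1n\sum_{j=1}^nL_h(x-X_j),\qquad L_h(u)=\frac12+\frac1\pi\int_0^\infty\frac{\sin tu}{t}\,\frac{K^{\rm Ft}(ht)}{\phi(t)}\,dt .$$
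Since $\int_0^\infty t^{-1}\sin(tu)\,dt=\frac\pi2\operatorname{sgn}u$, we have $L_h(u)=1(u>0)+M_h(u)$ for $u\ne0$, where
$$M_h(u)=\frac1\pi\int_0^\infty\mu_h(t)\sin(tu)\,dt,\qquad \mu_h(t)=\frac1t\Big\{\frac{K^{\rm Ft}(ht)}{\phi(t)}-1\Big\}.\tag{2.1}$$
Integrals over $(0,\infty)$ are improper where necessary. A convergent improper Fourier integral of a square-integrable function agrees almost everywhere with its $L_2$ transform. If $\mu_0$ is square-integrable, the $L_2$ interpretation of (2.1) defines the estimator for $h=0$.

2.2. *The two hypotheses.* Let $Z$ have density $p(w)=(2/\pi)(1+w^2)^{-2}$, so that $p^{\rm Ft}(t)=(1+|t|)e^{-|t|}$. Fix an infinitely differentiable function $\eta\ge0$, supported in $[1,2]$ and not identically zero, and put
$$H(w)=\int_1^2\eta(t)\sin(tw)\,dt .$$
Then $H$ is odd and decreases faster than any power. After multiplying $\eta$ by a small constant we may assume that $|H|\le p$. Let $V$ have density $p+H$, so that $-V$ has density $p-H$.

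By Fourier inversion, $H^{\rm Ft}(t)=i\pi\{\eta(t)-\eta(-t)\}$. Hence the characteristic function $\gamma=p^{\rm Ft}+H^{\rm Ft}$ of $V$, and its derivative, decrease faster than any power. By the Riemann–Lebesgue lemma,
$$a:=\int_0^\infty H(w)\,dw=\int_1^2t^{-1}\eta(t)\,dt>0 .$$

Given a real number $x$, and $0<h\le1$ and $0<\varepsilon\le\frac12$, define
$$F_\pm(w)=(1-\varepsilon)P(Z\le w)+\varepsilon P(x\pm hV\le w).\tag{2.2}$$
These distributions satisfy
$$F_-(x)-F_+(x)=2a\varepsilon.\tag{2.3}$$
Their characteristic functions differ only for $1/h\le|t|\le2/h$, where the error masks the difference.

## 3. Convergence rates and optimality.

3.1. *Function classes.* Throughout, $\alpha>0$ and $\beta\ge0$. We keep the labels used by HL. The class $\mathcal G_3(\beta,C)$ consists of the distributions $F_W$ with
$$E|W|\le C,\qquad|\psi(t)|\le C(1+|t|)^{-\beta}.$$
Let $k_\beta$ be the least integer exceeding $\beta$. The subclass $\mathcal G_4(\beta,C)$ is defined by the further condition
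$$\Big|\int_0^ue^{itx}t^k\psi(t)\,dt\Big|\le\frac{Ck\,(1+u)^{k-\beta}}{(k_\beta-\beta)\,|x|}\tag{3.1}$$
for all $u>0$, all $x\neq0$ and all integers $k>\beta$. HL state this for $|x|>x_0$, with $x_0$ in the denominator. Letting $x_0\uparrow|x|$ shows that the two forms are equivalent.

For the upper bounds we assume that $\phi$ is real, that $X$ has a density $f_X$, and that
$$C_1\phi(t)\ge(1+|t|)^{-\alpha},\qquad E|\delta|\le C_1,\qquad\sup f_X\le C_1.\tag{3.2}$$
The class $\mathcal F_3(\alpha,C_1)$ of HL is defined by (3.2) with $f_\delta$ in place of $f_X$. Its members therefore satisfy (3.2) whatever the distribution of $W$. Condition (3.2) also covers the variant, mentioned by HL, in which $f_W$ is bounded instead. That variant matters when $\alpha\le1$, since a bounded density with a positive characteristic function must have an integrable one.

3.2. *Upper bounds.* Put $\ell_h=1+|\log h|$ if $\alpha=\frac12$ and $\ell_h=1$ otherwise, and define
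$$v(h)=1+h^{1-2\alpha}\ell_h,\qquad{\rm MSE}(x,h)=E\{\widehat F_W(x\mid h)-F_W(x)\}^2 .$$
At $h=0$ the right-hand sides below are read as limits, so nothing is asserted there unless $\alpha<\frac12$.

THEOREM 3.1. *Suppose that (3.2) holds, $F_W\in\mathcal G_3(\beta,C_2)$ and $r>\beta+\frac12$. Then, for $0\le h\le1$ and $n\ge1$,*
$$\sup_x{\rm MSE}(x,h)\le B\{h^{2\beta}+n^{-1}v(h)\},\tag{3.3}$$
$$\int{\rm MSE}(x,h)\,dx\le B\{h^{2\beta+1}+n^{-1}v(h)\}.\tag{3.4}$$
*If also $F_W\in\mathcal G_4(\beta,C_2)$ and $r>\beta+1$, then for all $x\ne0$,*
$${\rm MSE}(x,h)\le B\{x^{-2}h^{2\beta+2}+n^{-1}v(h)\}.\tag{3.5}$$
*The constant $B$ is determined by $C_1,C_2,r,s,\alpha$ and $\beta$.*

Taking suprema over the classes, and over $|x|>x_0$ in (3.5), gives Theorem 3.2 of HL with the amendment described in Section 1. For $\alpha>\frac12$ and $j=1,2,3$, put
$$h_j=n^{-1/(2\alpha+2\beta+j-2)},\qquad\rho_j=h_j^{2\beta+j-1}=n^{-1}h_j^{1-2\alpha}.$$
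With bandwidths $h_1$, $h_2$ and $h_3$, the bounds (3.3), (3.4) and (3.5) have orders $\rho_1$, $\rho_2$ and $\rho_3$, respectively.

3.3. *Lower bounds.* Define
$$R_n(x)=\inf_T\sup_{F_W\in\mathcal G_4(\beta,C_2)}E\{T-F_W(x)\}^2,$$
where $T$ ranges over all measurable functions of the data. Theorem 3.1 bounds the risk by the sum of a squared bias and a variance. The next result shows that, up to a constant, no estimator improves on the smaller of those two terms.

THEOREM 3.2. *Let $\alpha>\frac12$, and suppose that $|\phi^{(j)}(t)|\le C_1(1+|t|)^{-\alpha-j}$ for all $t$ and $j=0,1,2$. If $C_2$ exceeds a constant depending only on $\beta$, there is a positive continuous function $c$ such that*
$$R_n(x)\ge c(x)\min\Big\{\frac{h^{2\beta+2}}{(|x|+h)^2},\ \frac{h^{1-2\alpha}}{n}\Big\}\tag{3.6}$$
*for all $x$, all $0<h\le1$ and all $n\ge1$. In particular, the choices $h=h_1$ and $h=h_3$ give*
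$$R_n(0)\ge c(0)\,\rho_1,\qquad R_n(x)\ge c(x)(1+|x|)^{-2}\rho_3.\tag{3.7}$$

Since $\mathcal G_4\subseteq\mathcal G_3$, (3.7) contains Theorem 3.5 of HL. It is somewhat stronger, because they state the slow rate only for the larger class $\mathcal G_3$. Here both rates occur within the one class $\mathcal G_4$.

The transition between the rates follows as well. Suppose in addition that $F_\delta\in\mathcal F_3(\alpha,C_1)$, and take $r>\beta+1$. In (3.3), (3.5) and (3.6), choose $h=h_1$ if $|x|\le h_1$, and $h=(x^2/n)^{1/(2\alpha+2\beta+1)}\le|x|$ if $h_1<|x|\le1$. Then, uniformly in $|x|\le1$ and $n\ge1$,
$$R_n(x)\asymp(|x|+h_1)^{-(4\alpha-2)/(2\alpha+2\beta+1)}\,\rho_3 .$$

3.4. *The order of the kernel.* Write $b_h(x)=E\widehat F_W(x\mid h)-F_W(x)$ for the bias. The following result is not needed for Theorems 3.1 and 3.2. Its purpose is to show that the condition $r>\beta+1$ cannot be relaxed.

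THEOREM 3.3. *Let $\phi$ be real and positive, $E|\delta|<\infty$ and $r\le\beta+1$. If $C_2$ is sufficiently large, there exist $F_W\in\mathcal G_4(\beta,C_2)$ and $c_0>0$ such that*
$$b_h(1)\ge c_0\,h^{\beta+1}\log\{1/(2h)\}\qquad\text{for }0<h<\tfrac12 .$$

Letting $n\to\infty$ in our (3.5), or in formula (3.8) of HL with $x_0=\frac12$, would give $b_h(1)=O(h^{\beta+1})$. Those bounds therefore fail for $\beta+\frac12<r\le\beta+1$. An instance is $r=2$ and $\beta=1$, with Laplace errors.

## APPENDIX

**A.1. Proof of Theorem 3.1.** The letter $B$ denotes constants with the dependence allowed in the theorem. Until the last paragraph, $h>0$.

*Variance.* For $0<t\le1$ we have $|K^{\rm Ft}(ht)-\phi(t)|\le(s+C_1)t$, so $|\mu_h(t)|\le B$ by (3.2). For $t>1$ we have $|\mu_h(t)|\le t^{-1}+Bt^{\alpha-1}1(t\le1/h)$. Parseval's identity gives
$$\int M_h^2=\frac1\pi\int_0^\infty\mu_h^2\le Bv(h).$$
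From the decomposition preceding (2.1),
$$n\operatorname{var}\widehat F_W(x\mid h)\le2F_X(x)\{1-F_X(x)\}+2\int M_h(x-y)^2f_X(y)\,dy .$$
The right-hand side has supremum at most $\frac12+2C_1\int M_h^2$, and integral at most $2E|X|+2\int M_h^2$. This accounts for the term $n^{-1}v(h)$ in all three bounds.

*Bias.* The inversion formula of Gil-Pelaez (1951) states that, at each continuity point $x$ of $F_W$,
$$F_W(x)=\frac12-\frac1\pi\int_0^\infty t^{-1}\,\Im\{e^{-itx}\psi(t)\}\,dt .$$
Also, $E\sin\{t(x-X)\}=-\phi(t)\,\Im\{e^{-itx}\psi(t)\}$. Since $E|X|<\infty$, we may take the expectation inside the integral defining $L_h$. Subtraction gives, at continuity points,
$$b_h(x)=\frac{h^r}\pi\int_0^\infty m(ht)\,t^{r-1}\,\Im\{e^{-itx}\psi(t)\}\,dt,\qquad m(t)=\frac{1-K^{\rm Ft}(t)}{t^r}.\tag{A.1}$$
The function $m$ is continuous. It equals $\sum_{j=0}^{s-1}(1-t^r)^j$ on $[0,1]$ and $t^{-r}$ on $[1,\infty)$. Hence $0<m(t)\le B(1+t)^{-r}$ and, for $t\neq1$, $|m'(t)|\le B(1+t)^{-r-1}$.

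Suppose first that $\beta>0$. Then $\psi(t)\to0$, so $F_W$ is continuous and (A.1) holds for all $x$. Taking absolute values in (A.1), and applying Parseval's identity to it, we obtain respectively
$$|b_h(x)|\le Bh^\beta\int_0^\infty m(t)\,t^{r-1-\beta}\,dt,\qquad\int b_h^2\le Bh^{2\beta+1}\int_0^\infty\{m(t)\,t^{r-1-\beta}\}^2\,dt .$$
Both integrals converge when $r>\beta+\frac12$. This proves (3.3) and (3.4).

For (3.5), put $A(u)=\int_0^ut^{r-1}e^{-itx}\psi(t)\,dt$. Since $r-1>\beta$, we may take $k=r-1$ in (3.1), which gives
$$|A(t/h)|\le B|x|^{-1}h^{\beta+1-r}(1+t)^{r-1-\beta}.$$
Integrate (A.1) by parts. The boundary terms vanish, and so
$$|b_h(x)|\le\frac{h^r}\pi\int_0^\infty|A(t/h)\,m'(t)|\,dt\le\frac{Bh^{\beta+1}}{|x|}\int_0^\infty(1+t)^{-\beta-2}\,dt .$$
This proves (3.5).

*The endpoint $\beta=0$.* The proof of (3.4) is unchanged, since it uses (A.1) only almost everywhere. So is the proof of (3.5), once we know that $x\ne0$ is not an atom. That follows from $A(u)=O(u^{r-1})$ because, as $u\to\infty$,
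$$ru^{-r}A(u)=E\int_0^1ry^{r-1}e^{iuy(W-x)}\,dy\to P(W=x).$$
For (3.3) we need only that
$$E\widehat F_W(x\mid h)=\frac12+\frac1\pi E\int_0^{1/h}K^{\rm Ft}(ht)\,\frac{\sin\{t(x-W)\}}t\,dt$$
is uniformly bounded. This holds by the second mean value theorem, as $K^{\rm Ft}$ decreases from 1 to 0 on $[0,1]$ and the sine integral is bounded.

*The endpoint $h=0$.* If $\alpha<\frac12$, the bound $|\mu_h(t)|\le B\min(1,t^{\alpha-1})$ and dominated convergence show that $d_h=\int(M_h-M_0)^2\to0$ as $h\to0$. The function $E\{\widehat F_W(x\mid h)-\widehat F_W(x\mid0)\}^2$ has supremum at most $C_1d_h$ and integral at most $d_h$. Therefore (3.3)–(3.5) pass to the limit. $\square$

**A.2. A criterion for membership of $\mathcal G_4$.**

LEMMA A.1. *Suppose that $E|W|\le D$, and that $|\psi^{(j)}(t)|\le D(1+t)^{-\beta-j}$ for $t\ge0$ and $j=0,1$. Then $F_W\in\mathcal G_4(\beta,3D)$.*

PROOF. Only (3.1) needs checking. For an integer $k>\beta$, integration by parts gives
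$$\Big|x\int_0^ue^{itx}t^k\psi(t)\,dt\Big|\le u^k|\psi(u)|+\int_0^u\big|\{t^k\psi(t)\}'\big|\,dt\le D\Big(1+\frac{k+1}{k-\beta}\Big)(1+u)^{k-\beta},$$
and $1+(k+1)/(k-\beta)\le3k/(k_\beta-\beta)$. $\square$

**A.3. Proof of Theorem 3.2.** Use the distributions (2.2), with $(2\varepsilon)^2$ equal to the minimum in (3.6). Then
$$\varepsilon\le\tfrac12h^\beta,\qquad\varepsilon(|x|+h)\le h^{\beta+1},\qquad n\varepsilon^2h^{2\alpha-1}\le1.\tag{A.2}$$

*Both hypotheses lie in $\mathcal G_4$.* In this step $B$ depends only on $\beta$. The characteristic function of $F_\pm$ is
$$(1-\varepsilon)p^{\rm Ft}(t)+\varepsilon e^{itx}\gamma(\pm ht).$$
The first term and its derivative decrease exponentially. For $t\ge0$ and $j=0,1$, the $j$th derivative of the second term has modulus at most
$$B\varepsilon(|x|+h)^j(1+ht)^{-\beta-j}\le B\Big(\frac h{1+ht}\Big)^{\beta+j}\le B(1+t)^{-\beta-j}.$$
The first absolute moment is at most $E|Z|+\varepsilon(|x|+hE|V|)\le B$. Lemma A.1 now applies.

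*The hypotheses are hard to distinguish.* From here on $B$ depends only on $C_1$. Let $q_\pm$ be the density of $X$ under $F_\pm$. Then
$$(q_+-q_-)(x+hz)=2\varepsilon h^{-1}G(z),\qquad G(z)=EH(z-\delta/h).$$
The transform $G^{\rm Ft}(t)=H^{\rm Ft}(t)\phi(t/h)$ is supported in $1\le|t|\le2$. There the function $t\mapsto\phi(t/h)$ and its first two derivatives are bounded by $C_1h^\alpha$. By Parseval's identity,
$$\int(1+z^2)^2G(z)^2\,dz=\frac1{2\pi}\int\big|G^{\rm Ft}-(G^{\rm Ft})''\big|^2\le Bh^{2\alpha}.$$
Put $\omega(x)=Ep(x-\delta)$, which is positive and continuous. The inequality $1+(u+hz)^2\le2(1+u^2)(1+z^2)$ shows that
$$q_-(x+hz)\ge\tfrac12Ep(x-\delta+hz)\ge\tfrac18\,\omega(x)(1+z^2)^{-2}.$$
Combining these three displays with (A.2), we find that
$$\chi^2:=\int\frac{(q_+-q_-)^2}{q_-}\le\frac{B\varepsilon^2h^{2\alpha-1}}{\omega(x)}\le\frac B{n\,\omega(x)}.$$

*Conclusion.* Write $E_\pm$ for expectation under $F_\pm$. The likelihood ratio $\Lambda=\prod_jq_+(X_j)/q_-(X_j)$ satisfies $E_-\Lambda^2=(1+\chi^2)^n\le e^{B/\omega(x)}$. Suppose that an estimator $T$ has mean squared error at most $R$ under both hypotheses. By (2.3) and the Cauchy–Schwarz inequality,
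$$2a\varepsilon\le E_+|T-F_+(x)|+E_-\{\Lambda\,|T-F_-(x)|\}\le R^{1/2}\{1+e^{B/\omega(x)}\}.$$
This is (3.6), with $c(x)=a^2\{1+e^{B/\omega(x)}\}^{-2}$. $\square$

**A.4. Proof of Theorem 3.3.** Take $W=1+UV$, where $V$ is as in Section 2.2 and $U$ is independent of $V$, with density $(\beta+1)u^\beta$ on $(0,1)$. Then $F_W$ is continuous, $E|W|<\infty$, and for $t>0$,
$$e^{-it}\psi(t)=(\beta+1)\,t^{-\beta-1}\int_0^ty^\beta\gamma(y)\,dy .$$
Thus $\psi$ and $\psi'$ are bounded, and both are $O(t^{-\beta-1})$ as $t\to\infty$. By Lemma A.1, $F_W\in\mathcal G_4(\beta,C_2)$ for large $C_2$.

Since $\Im\gamma=\pi\eta$ on $(0,\infty)$, the function $\Im\{e^{-it}\psi(t)\}$ is nonnegative there. For $t\ge2$ it equals $\pi c_0t^{-\beta-1}$, where $c_0=(\beta+1)\int y^\beta\eta(y)\,dy>0$. Moreover, $m>0$ everywhere and $m\ge1$ on $[0,1]$. The derivation of (A.1) used only $\phi>0$ and $E|X|<\infty$, so
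$$b_h(1)\ge c_0h^r\int_2^{1/h}t^{r-\beta-2}\,dt=c_0h^{\beta+1}\int_{2h}^1t^{r-\beta-2}\,dt\ge c_0h^{\beta+1}\log\{1/(2h)\}.$$
The last step uses $r\le\beta+1$. $\square$

## REFERENCES

BROWN, L. D. and LOW, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

BUTUCEA, C. and COMTE, F. (2009). Adaptive estimation of linear functionals in the convolution model and applications. *Bernoulli* **15** 69–98.

BUTUCEA, C. and TSYBAKOV, A. B. (2008). Sharp optimality in density deconvolution with dominating bias, I and II. *Theory Probab. Appl.* **52** 24–39, 237–249.

CARROLL, R. J. and HALL, P. (1988). Optimal rates of convergence for deconvolving a density. *J. Amer. Statist. Assoc.* **83** 1184–1186.

DATTNER, I., GOLDENSHLUGER, A. and JUDITSKY, A. (2011). On deconvolution of distribution functions. *Ann. Statist.* **39** 2477–2501.

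DATTNER, I., REISS, M. and TRABS, M. (2016). Adaptive quantile estimation in deconvolution with unknown error distribution. *Bernoulli* **22** 143–192.

DUROT, C. and MUKHERJEE, D. (2024). Minimax optimal rates of convergence in the shuffled regression, unlinked regression, and deconvolution under vanishing noise. arXiv:2404.09306.

FAN, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

GIL-PELAEZ, J. (1951). Note on the inversion theorem. *Biometrika* **38** 481–482.

HALL, P. and LAHIRI, S. N. (2008). Estimation of distributions, moments and quantiles in deconvolution problems. *Ann. Statist.* **36** 2110–2134.

MYNBAEV, K., MARTINS-FILHO, C. and BROWN, C. (2026). Estimation of distribution functions, their jumps and interval probabilities under measurement error. arXiv:2608.13152.

PENSKY, M. (2017). Minimax theory of estimation of linear functionals of the deconvolution density with or without sparsity. *Ann. Statist.* **45** 1516–1541.

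SCRICCIOLO, C. (2026). Adaptive minimax multivariate $L^1$-deconvolution: Harmonic-mean rates under noise filtering, and a 1-Wasserstein equivalence. arXiv:2610.11760.

STEFANSKI, L. A. and CARROLL, R. J. (1990). Deconvoluting kernel density estimators. *Statistics* **21** 169–184.

ZHANG, C. H. (1990). Fourier methods for estimating mixing densities and distributions. *Ann. Statist.* **18** 806–830.
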